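# Inducing linear groups on $p$-groups of bounded class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryant and Kovács proved that every subgroup $H$ of $\mathrm{GL}(d,p)$, with $d\ge2$, is the group induced by $\mathrm{Aut}(P)$ on $P/\Phi(P)$ for some finite $p$-group $P$. In general the class of $P$ cannot be bounded. We show that abelian composition factors are the only obstruction: some $p$-group of absolutely bounded class induces an overgroup of $H$ with the same non-abelian composition factors. If $H$ is the normaliser of a completely reducible quasisimple group, or is maximal soluble, then $H$ itself is induced. These results hold for all $d\ge 2$ and all primes $p$. They follow from a theorem on the polynomial equations of bounded degree satisfied by a linear group.

## 1. Introduction

Let $P$ be a finite $p$-group of rank $d$, so that $P/\Phi(P)\cong\mathbb F_p^d$. The automorphisms of $P$ induce on this space a subgroup $A(P)$ of $\mathrm{GL}(d,p)$, and $\mathrm{Aut}(P)$ is an extension of a $p$-group by $A(P)$. By the *class* of $P$ we mean its exponent-$p$ class, the number of non-trivial terms of the series $\mathcal P_1=P$, $\mathcal P_{i+1}=[\mathcal P_i,P]\mathcal P_i^p$. This is an upper bound for the nilpotency class.

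Bryant and Kovács [4] proved that, for $d\ge2$, each subgroup of $\mathrm{GL}(d,p)$ occurs as $A(P)$. Their $p$-groups are enormous, and later work has asked which linear groups arise from small ones. For $p>3$, Bamberg, Glasby, Morgan and Niemeyer [2] showed that class $4$ suffices for the maximal subgroups of order at least $p^{3d+1}$ that do not contain $\mathrm{SL}(d,p)$. Bamberg, Freedman and Morgan [1] treated the normaliser of $G_2(p)$ in $\mathrm{GL}(7,p)$. Freedman [6] then treated the normalisers of the simply connected exceptional Chevalley groups over $\mathbb F_p$, acting on their minimal modules. He obtained class $2$ for $G_2$, $F_4$ and $E_8$ when $p>2$, and class $3$ for $E_6$ and $E_7$ when $p>3$. Each of these results rests on an explicit analysis of small Lie powers for the groups concerned.

No bound on the class can hold for all subgroups. Indeed, Remark 8.3 gives an abelian subgroup of $\mathrm{GL}(2,p)$ that requires class at least $(p-1)/2$. Our main theorem shows that, apart from abelian composition factors, a single bound works for every linear group. Recall that $H$ *covers* a section $C/B$ if $C=(H\cap C)B$.

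**Theorem 1.1.** *There is an absolute constant $c$ with the following property. Let $p$ be a prime, let $d\ge2$, and let $H\le\mathrm{GL}(d,p)$. Then there is a $p$-group $P$ of rank $d$, class at most $c$ and order at most $p^{d^c}$ such that $H\le A(P)$ and $H$ covers every non-abelian chief factor of $A(P)$. In particular, $H$ and $A(P)$ have the same non-abelian composition factors, with the same multiplicities. If $p>c$, then $P$ may be chosen of exponent $p$.*

The next theorem extends the programme of [1, 6] to every finite non-abelian simple group, in every irreducible representation and every characteristic. We call a finite group *semisimple* if it is a central product of quasisimple groups.

**Theorem 1.2.** *Let $S$ be a completely reducible semisimple subgroup of $\mathrm{GL}(d,p)$. Then $N_{\mathrm{GL}(d,p)}(S)=A(P)$ for a $p$-group $P$ satisfying the bounds of Theorem 1.1.*

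Theorem 1.1 also gives exact realisations directly.

**Corollary 1.3.** *Suppose that no proper overgroup of $H$ in $\mathrm{GL}(d,p)$ has the same multiset of non-abelian composition factors as $H$. Then $H=A(P)$ for a $p$-group $P$ satisfying the bounds of Theorem 1.1. In particular, this holds for every maximal soluble subgroup.*

To describe the proofs, we need one definition.

**Definition 1.4.** For $H\le\mathrm{GL}(d,p)$, let $\mathrm{cl}_k(H)$ be the set of $g\in\mathrm{GL}(d,p)$ that satisfy every homogeneous polynomial equation of degree $k$, in the matrix entries, satisfied by $H$. Equivalently, $g^{\otimes k}$ lies in the span of $\{h^{\otimes k}\mid h\in H\}$.

This set is a group containing $H$. Theorems 1.1 and 1.2 follow from the next two results.

**Theorem 1.5.** *For $d\ge2$ and $H\le\mathrm{GL}(d,p)$, the group $\mathrm{cl}_k(H)$ equals $A(P)$ for a $p$-group $P$ of class at most $40k+424$.*

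**Theorem 1.6.** *There is an absolute constant $k$ such that, for every $H\le\mathrm{GL}(d,p)$:*

1. *$H$ covers every non-abelian chief factor of $\mathrm{cl}_k(H)$; and*
2. *$\mathrm{cl}_k(H)$ normalises every completely reducible semisimple normal subgroup of $H$.*

The closest precedent for Theorem 1.6 is the work of Guralnick and Tiep [10] on Larsen's conjecture and its modular analogue. They compare a subgroup with an ambient classical group, using the composition factors of small tensor powers of the natural module. In Theorem 1.6 both the group and the module are arbitrary. As they point out, composition factors cannot separate orthogonal from symplectic groups in characteristic $2$, or algebraic groups from their finite subgroups. We avoid these difficulties by using the full enveloping algebra and by working over the prime field. Garibaldi and Guralnick [7] describe simple algebraic groups as stabilisers of polynomials. For Wielandt's $k$-closure of a permutation group, related results appear in [18, 19, 20], and we use one of them in §8.

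Our proof depends on the classification of finite simple groups. We do not compute $c$. The value given by the proof is very large, so we do not recover the optimal classes found in [1, 2, 6].

The paper is organised as follows. We prove Theorem 1.5 in §2, and develop the basic properties of closures in §3. Simple groups in non-defining and defining characteristic are studied in §4 and §5, respectively, and the results are combined in §6. In §7 we locate an arbitrary non-abelian composition factor using polynomials of bounded degree. The main theorems are proved in §8.

## 2. Subspaces of Lie powers

Throughout the paper:

- $V:=\mathbb F_p^d$ with $d\ge2$, and $\mathbb F:=\overline{\mathbb F}_p$;
- $L^nV$ is the $n$-th Lie power of $V$;
- groups act on the left; and
- *bounded* means bounded above by an absolute constant.

Let $\mathcal F$ be the free group of rank $d$. Then $L^nV$ is a $\mathrm{GL}(V)$-submodule of $\mathcal P_n(\mathcal F)/\mathcal P_{n+1}(\mathcal F)$. The following is standard; see [4], [12, §VIII.13] and [2, Theorem 2.2].

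**Theorem 2.1.** *Let $n\ge2$, let $X$ be a subspace of $L^nV$, and let $N$ be its preimage in $\mathcal P_n(\mathcal F)$. Then $P:=\mathcal F/N$ has rank $d$, class at most $n$ and order at most $p^{d^{n+2}}$, and $A(P)$ is the stabiliser of $X$ in $\mathrm{GL}(V)$. If $p>n$, the same holds for the corresponding quotient of the free group of exponent $p$.*

**Lemma 2.2.** *Let $t\ge1$, and let $n\ne p$ be a prime with $n\ge\max\{2t,106\}$. There is a non-zero $\mathrm{GL}(V)$-module $U$ such that $(U\otimes V^{\otimes t})^{\oplus6}$ is a direct summand of $L^nV$.*

*Proof.* Write $Q(D)$ for the projective cover of a simple module $D$ for a symmetric group. As $p\nmid n$, we have $L^nV\cong V^{\otimes n}\otimes_{S_n}\Lambda$ for a projective $\mathbb F_pS_n$-module $\Lambda$. By Klyachko's theorem [15], $\Lambda\otimes\mathbb F$ is induced from a faithful linear character of $\langle z\rangle$, where $z$ is an $n$-cycle.

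Since $z$ is conjugate to its non-trivial powers, $Q(D)$ has multiplicity $(\dim D-\dim D^z)/(n-1)$ in $\Lambda$. Two conjugates of $z$ generate $A_n$. So if $\dim D>1$, then $\dim D^z\le\frac12\dim D$, and the multiplicity is at least $(\dim D)/2n$.

Put $a:=n-t$ and $D':=D^{(a-2,2)}$. Decomposition numbers for two-row partitions are $0$ or $1$ [13, Theorem 24.15], so $\dim D'\ge a(a-5)/2\ge12n$. Let $I$ be the module obtained by inducing $Q(D')$ from $S_a$ to $S_n$. The multiplicity of $Q(D)$ in $I$ is the composition multiplicity of $D'$ in $D|_{S_a}$. This is at most $(\dim D)/12n$, and is zero if $\dim D=1$. Hence $I^{\oplus6}$ is a summand of $\Lambda$.

Finally, $V^{\otimes n}\otimes_{S_n}I\cong U\otimes V^{\otimes t}$, where $U:=V^{\otimes a}\otimes_{S_a}Q(D')$. As $d\ge2$, the module $D'$ is a composition factor of $V^{\otimes a}$, and so $U\ne0$. ∎

A closure is defined by many equations, whereas Theorem 2.1 allows only one subspace. The next result bridges this gap.

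**Proposition 2.3.** *Let $W$ be a finite-dimensional space over $\mathbb F_p$, let $H\le\mathrm{GL}(W)$, and let $\mathcal A\subseteq\mathrm{End}(W)$ be the span of $H$. There is an $H$-invariant subspace of $(W^{\otimes5})^{\oplus6}$ whose stabiliser in $\mathrm{GL}(W)$ lies in $\mathcal A$.*

*Proof.* We impose three conditions on $g\in\mathrm{GL}(W)$, each satisfied by the elements of $H$.

Fix an $H$-composition series $0=W_0<\dots<W_\ell=W$, with factors $S_i:=W_i/W_{i-1}$. The first condition is that $g$ stabilises
$$\sum_{i+j=\ell+1}W_i\otimes W_j.$$
This subspace determines the flag $(W_i)$, so $g$ stabilises each $W_i$. If $\mathcal I$ is an antichain in $\{1,\dots,\ell\}^2$, then $\bigoplus_{(i,j)\in\mathcal I}S_i\otimes S_j$ is a subquotient of $W\otimes W$ for the stabiliser of the flag.

Let $S$ be an isomorphism type of composition factor, occurring in positions $i_1<\dots<i_m$, and let $\mathbb K:=\mathrm{End}_H(S)$. Put
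$$M_S:=(S_{i_1}\otimes S_{\ell+1-i_1})\otimes\bigoplus_{a=1}^mS_{i_a}\otimes S_{i_{m+1-a}}.$$
The first brackets, for the various $S$, come from a single antichain. Hence $M:=\bigoplus_SM_S$ is a subquotient of $W^{\otimes4}$ for the stabiliser of the flag, and this group preserves each $M_S$.

As an $H$-module, $M_S\cong U_S\otimes_{\mathbb K}\mathbb K^m$ for a non-zero $\mathbb KH$-module $U_S$. So $H$ commutes with an action of the algebra of $m\times m$ matrices over $\mathbb K$ on $M_S$. This algebra is generated over $\mathbb F_p$ by two elements $b_S,b_S'$. The second condition is that $g$ stabilises the graphs in $M\oplus M$ of $\bigoplus b_S$ and $\bigoplus b_S'$. Then $g$ acts on $M_S$ as $g_S\otimes1$, with $g_S$ linear over $\mathbb K$.

We denote extension of scalars by a subscript $\mathbb K$. The module $S$ is absolutely simple for $\mathcal A_{\mathbb K}$, and has multiplicity $m$ in $W_{\mathbb K}$. Let $\epsilon\in\mathcal A_{\mathbb K}$ be a corresponding primitive idempotent, and let $w_1,\dots,w_m$ be a basis of $\epsilon W_{\mathbb K}$. Put
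$$X_S:=\{(aw_1,\dots,aw_m)\mid a\in\mathcal A_{\mathbb K}\}\le W_{\mathbb K}^{\oplus m}.$$
Since $M_S\otimes W=U_S\otimes_{\mathbb K}W_{\mathbb K}^{\oplus m}$, we may take as the third condition that $g$ stabilises $\bigoplus_SU_S\otimes_{\mathbb K}X_S\le M\otimes W$.

Now $g$ stabilises each $X_S$, and hence $g\mathcal A_{\mathbb K}\epsilon\subseteq\mathcal A_{\mathbb K}$. Therefore the two-sided ideal $\{a\in\mathcal A\mid g\mathcal Aa\subseteq\mathcal A\}$ does not annihilate $S$. Every simple $\mathcal A$-module occurs in $W$, so this ideal is $\mathcal A$, and $g\in\mathcal A$.

Taking preimages, our conditions say that $g$ stabilises one subspace of $W^{\otimes2}$, two subspaces of $(W^{\otimes4})^{\oplus2}$, and one subspace of $W^{\otimes5}$. Tensor these with suitable powers of $W$ and take their direct sum. ∎

*Proof of Theorem 1.5.* Apply Proposition 2.3 to $\mathrm{cl}_k(H)$ acting on $V^{\otimes k}$, where it spans the same algebra as $H$. We obtain a subspace $X$ of $(V^{\otimes5k})^{\oplus6}$ whose stabiliser in $\mathrm{GL}(V)$ is exactly $\mathrm{cl}_k(H)$. By Bertrand's postulate, there is a prime $n\ne p$ with $\max\{10k,106\}\le n\le40k+424$. Lemma 2.2 embeds $U\otimes X$ in $L^nV$, and $U\otimes X$ has the same stabiliser as $X$. Now apply Theorem 2.1. ∎

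## 3. Dense subgroups and local representations

From now on, $W$ denotes a non-zero finite-dimensional space over $\mathbb F$. For $X\le\mathrm{PGL}(W)$, define $\mathrm{cl}_k(X)\le\mathrm{PGL}(W)$ as in Definition 1.4, using forms of degree $k$ on $\mathrm{End}(W)$. This is a closed subgroup, and it decreases as $k$ increases. For $j\le k$, it centralises $\mathrm{End}_X(W^{\otimes j})$, and it stabilises every $X$-invariant subspace of a direct sum of copies of $W^{\otimes j}$.

A finite subset $Y$ of a vector space is *$k$-independent* if every function $Y\to\mathbb F$ is the restriction of a polynomial of degree at most $k$. Linearly independent sets are $1$-independent. We write $\mathcal E:=\mathrm{End}(W^{\otimes2})$. As a $\mathrm{PGL}(W)$-module, $\mathcal E$ contains $\mathrm{End}(W)$ and is isomorphic to $\mathrm{End}(\mathrm{End}(W))$.

**Lemma 3.1.** *Let $X\le\mathrm{PGL}(W)$.*

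1. *If $X_0$ has index at most $n$ in $X$, then $\mathrm{cl}_{nk}(X)\subseteq X\,\mathrm{cl}_k(X_0)$.*
2. *If $Y$ is an $X$-invariant $k$-independent subset of a direct sum of copies of $\mathcal E$, then $\mathrm{cl}_{4k+2}(X)$ preserves $Y$.*

*Proof.* (1) Suppose that $g\notin X\,\mathrm{cl}_k(X_0)$. For each coset $xX_0$, some form of degree $k$ vanishes on $xX_0$ but not at $g$. Take the product of these forms.

(2) This is the classical recovery of a finite set from its moments. An element $g$ of the closure fixes $\sum_{y\in Y}y^{\otimes i}$ for $i\le2k+1$. So each polynomial of degree at most $2k+1$ has the same sum over $Y$ as over $gY$.

Suppose that $z\in gY\setminus Y$. For $y\in Y$, let $f_y$ have degree at most $k$ and restrict to the indicator function of $y$ on $Y$. If every $f_y$ vanishes at $z$, put $f:=1-\sum f_y$. Otherwise choose $y$ with $f_y(z)\ne0$, and let $f$ be the product of $f_y$ and an affine function that vanishes at $y$ but not at $z$. In either case $f$ vanishes on $Y$ but not at $z$. Multiply $f$ by a polynomial of degree at most $k$ that restricts to the indicator function of $z$ on $gY$. The product has different sums over $Y$ and $gY$, a contradiction. ∎

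Let $H\le K\le\mathrm{GL}(V)$. A *form of degree $j$ on $K$* is a function $K\to\mathbb F$ given by a homogeneous polynomial of degree $j$ in the matrix entries. We say that $H$ is *$k$-dense* in $K$ if $K\le\mathrm{cl}_k(H)$. Equivalently, no non-zero form of degree $k$ on $K$ vanishes on $H$.

The matrix entries lie in $\mathbb F_p$, so the $p$-th power of a form of degree $j$ is again a form of degree $j$. This is what will allow us to detect fields of definition.

**Definition 3.2.** A *local representation* $(L,W)$ of $K$ consists of a subgroup $L\le K$ and a homomorphism $\rho:L\to\mathrm{PGL}(W)$. It has *degree $j$* if there is a map $\Theta:K\to\mathrm{End}(W)$, whose entries are forms of degree $j$, such that:

- $\Theta(1)\ne0$;
- $\Theta(g)=0$ for $g\notin L$; and
- for $g\in L$, the matrix $\Theta(g)$ is zero or represents $\rho(g)$.

The subgroup $L$ is *visible in degree $j$* if the trivial representation $(L,\mathbb F)$ has degree $j$.

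Multiplying $\Theta$ by a diagonal matrix entry shows that degree $j$ implies degree $j+1$. The pair $(K,V\otimes\mathbb F)$ has degree $1$.

**Lemma 3.3.** *Let $(L,W)$ have degree $j$.*

1. *The conjugates and overgroups of $L$ are visible in degree $j$. Every extension of $\rho$ to an overgroup of $L$ has degree $j$.*
2. *Frobenius twists, subquotients and tensor factors of $W$ have degree $j$.*
3. *If $(L',W')$ has degree $j'$, then $(L\cap L',W\otimes W')$ has degree $j+j'$.*
4. *If $L$ permutes the summands of $W=\bigoplus W_i$, and $L_i$ is the stabiliser of $W_i$, then $(L_i,W_i)$ has degree $j$.*
5. *Suppose that $W=W_1\otimes\dots\otimes W_m\otimes W'$, with each $\dim W_i\ge2$, and that $L$ permutes the subalgebras $\mathrm{End}(W_i)$. Then the stabiliser of each subset of $\{1,\dots,m\}$ is visible in degree $3j$. If $L_i$ is the stabiliser of $i$, then $(L_i,W_i)$ has degree $4j$.*

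*Proof.* Parts (1)–(4) follow by conjugating $\Theta$, raising its entries to the $p$-th power, taking a suitable diagonal block, or taking a tensor product.

For (5), choose $s\in\{2,3\}\setminus\{p\}$. Let $z_i$ be the operator on $W^{\otimes s}$ that cyclically permutes the $s$ copies of $W_i$. The $z_i$ commute, are diagonalisable, and are permuted by $L$ in the same way as the indices. So $L$ permutes their common eigenspaces. Fix a primitive $s$-th root of unity $\zeta$. Given a subset $I$, consider the common eigenspace on which $z_i=\zeta$ for $i\in I$ and $z_i=1$ otherwise. It is non-zero, and its stabiliser is the stabiliser of $I$. Now apply (1)–(4). ∎

**Lemma 3.4.** *Suppose that $H$ is $jk$-dense in $K$ and that $(L,W)$ has degree $j$. Then $K=HL$ and $\rho(L)\le\mathrm{cl}_k(\rho(H\cap L))$.*

*Proof.* For $g\in K$, the map $x\mapsto\Theta(g^{-1}x)$ is non-zero and is supported on $gL$. By density, $H$ meets $gL$. Thus $K=HL$.

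Now let $g\in L$, let $\tilde g$ represent $\rho(g)$, and let $f$ be a form of degree $k$ vanishing on $\rho(H\cap L)$. The form $x\mapsto f(\tilde g\,\Theta(g^{-1}x))$ has degree $jk$ and vanishes on $H$. Evaluating it at $g$ gives $f(\tilde g)=0$. ∎

**Conventions.** From now on, *visible* means visible in bounded degree. A statement about a *dense* subgroup asserts that its conclusion holds for $k$-dense subgroups, once $k$ exceeds a constant depending only on the degree bounds in its hypotheses.

By Lemmas 3.1 and 3.4, density is preserved when $(H,K)$ is replaced by any of the following:

- $(H\cap L,L)$, where $L$ is visible;
- $(H,K')$, where $H\le K'\le K$; or
- $(H_0,K_0)$, where $H_0$ has bounded index in $H$ and $K_0:=K\cap\mathrm{cl}_k(H_0)$ for a suitable $k$. In this case $K=HK_0$.

Local representations restrict to subgroups with no increase in degree. Each proof below nests these operations only a bounded number of times, so all constants remain absolute.

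## 4. Simple groups in non-defining characteristic

Fix a constant $c_0$ exceeding the orders of the sporadic groups, the Tits group, the simple groups with exceptional Schur multipliers, and the finitely many simple groups that belong to two families by an exceptional isomorphism. We call a finite non-abelian simple group *algebraic* if it has Lie type in characteristic $p$ and order greater than $c_0$.

For spaces $M,M'$ of functions on a finite set, $MM'$ denotes the span of the pointwise products. Suppose that $M$ contains the constants and separates points. Then the chain $M\subseteq M^2\subseteq\cdots$ increases strictly until it reaches the space of all functions.

**Lemma 4.1.** *Let a group $J$ act on a finite $p'$-group $Q$. Suppose that $Q$ has a $J$-invariant subnormal series of length $n$ with abelian factors, and that $J$ has at most $a$ orbits on each factor. Let $M\le\mathbb F^Q$ contain the constants, separate points, and be invariant under $J$ and under left translations. Then $M^k=\mathbb F^Q$ for some $k$ depending only on $a$ and $n$.*

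*Proof.* If $n=1$, then each $M^i$ is spanned by a $J$-invariant set of characters of $Q$. There are at most $a$ orbits of characters, so $M^a=\mathbb F^Q$.

For $n>1$, let $Z\trianglelefteq Q$ be the penultimate term of the series. By induction and translation, there is an integer $b$, depending only on $a$ and $n$, such that $M^b$ restricts onto $\mathbb F^O$ for every coset $O$ of $Z$.

Let $O_1\ne O_2$ be cosets. We claim that some function in $M^{2b}$ vanishes identically on exactly one of them. Otherwise, the restrictions of $M^{2b}$ and $M^b$ to $O_1\cup O_2$ both have dimension $|Z|$, so they are equal. This gives a proper unital subalgebra that separates points, which is impossible.

Multiply such a function by a suitable element of $M^b$, so that its restriction to $O_1\cup O_2$ is the indicator function of one point. Then sum its $Z$-translates. This shows that the $Z$-invariant functions in $M^{3b}$ separate the points of $Q/Z$. By the case $n=1$, the space $M^{3ab}$ contains $\mathbb F^{Q/Z}$. Hence $M^{3ab+b}=\mathbb F^Q$. ∎

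The separation step resembles the recovery of orbits from cubic invariants in [3]. Our use of unipotent radicals below is a familiar device from the study of permutation modules [17].

We also need the linear Kneser theorem of Mirandola and Zémor [16, Theorem 3.3]. For non-zero $M,M'\le\mathbb F^\Omega$, it states that
$$\dim MM'\ge\dim M+\dim M'-\dim\{f\in\mathbb F^\Omega\mid fMM'\subseteq MM'\}.$$
Suppose that $M$ and $M'$ contain the constants and are invariant under a primitive group on $\Omega$. The last space is then an invariant unital subalgebra, so it is $\mathbb F$ or $\mathbb F^\Omega$. Thus
$$MM'=\mathbb F^\Omega\quad\text{or}\quad\dim MM'\ge\dim M+\dim M'-1.\tag{4.1}$$

**Proposition 4.2.** *There is an absolute constant $k$ with the following property. If $T\le\mathrm{PGL}(W)$ is a finite non-abelian simple group that is not algebraic, and $X\le\mathrm{PGL}(W)$ normalises $T$, then $\mathrm{cl}_k(X)$ normalises $T$.*

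*Proof.* Let $\mathrm{Ad}:\mathrm{PGL}(W)\to\mathcal E$ be the injective map given by conjugation on $\mathrm{End}(W)$. By Lemma 3.1(2), it suffices to find an $X$-invariant set $Y$, independent in bounded degree, that has a coordinate projection equal to the image under $\mathrm{Ad}$ of a generating set of $T$.

If $|T|\le c_0$, take $Y:=\mathrm{Ad}(T)$. Assume from now on that $|T|>c_0$.

Suppose that $T=A_n$, and let $Y$ be the image of the set of $3$-cycles. The permutation module for $S_n$ on $3$-cycles has a filtration with factors $M^{(n-3,3)}$ and $\Lambda^3M^{(n-1,1)}$. For $p=2$, these factors are isomorphic. By the decomposition numbers for two-row and hook partitions [13, Theorems 24.15 and 24.1], each has composition length at most $10$. So $\mathbb F^Y$ has length at most $40$ as a $T$-module. The chain of powers of the space of affine functions now shows that $Y$ is $40$-independent.

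It remains to consider $T$ of Lie type in characteristic $r\ne p$. We choose a maximal parabolic subgroup $\Pi$, an opposite parabolic subgroup, and a subgroup $J$ of their common Levi subgroup. Write $Q$ and $Q^-$ for the two unipotent radicals.

- If the untwisted rank is at most $8$, let $\Pi$ be arbitrary and let $J$ be a Cartan subgroup. The root subgroups give series of bounded length in $Q$ and $Q^-$. Each factor is a layer of a root subgroup of a group of type $A_1$, ${}^2A_2$, ${}^2B_2$ or ${}^2G_2$, and $J$ has a bounded number of orbits on it.
- Otherwise $T$ is classical. Let $\Pi$ stabilise a singular $1$-space of the natural module (any $1$-space in the linear case), and let $J$ be the Levi subgroup. Then $Q$ and $Q^-$ have series of length at most $2$, whose factors are a natural module and possibly a root subgroup. By Witt's lemma, $J$ has a bounded number of orbits on each factor.

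In both cases Lemma 4.1 applies to $Q$ and $Q^-$ with bounded parameters, and $|T:\Pi|/|Q|$ is bounded. By Lemma 3.1(1), we may replace $X$ by a subgroup of index at most $6$ and assume that it preserves the conjugacy class of $\Pi$.

Put $e(Q):=|Q|^{-1}\sum_{u\in Q}\mathrm{Ad}(u)$, the projection of $\mathrm{End}(W)$ onto the centraliser of $Q$. We claim that $T$ does not fix $e(Q)$. The Schur multiplier of $T$ has order prime to $r$, so $Q$ lifts isomorphically to the universal cover of $T$, which acts linearly on $W$. If $T$ fixed $e(Q)$, then all conjugates of $Q$ would have the same centraliser in $\mathrm{End}(W)$. Then $Z(Q)$ would centralise $T$, which is false.

Hence the orbit $\Omega$ of $e(Q)$ is a primitive $T$-set isomorphic to $T/\Pi$. Let $M$ be the space of affine functions on $\Omega$. The group $Q^-$ acts regularly on its orbit through $e(Q)$, and $J$ fixes $e(Q)$. By Lemma 4.1, $\dim M^b\ge|Q|$ for some bounded $b$. As $|\Omega|/|Q|$ is bounded, repeated use of (4.1) shows that $\Omega$ is independent in bounded degree.

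Lemma 4.1 also shows that $\mathrm{Ad}(Q)$ is independent in bounded degree. Multiplying interpolating polynomials in the two coordinates, we see that the same is true of
$$Y:=\{(e(Q'),\mathrm{Ad}(u))\mid Q'\text{ is conjugate in }T\text{ to }Q,\ u\in Q'\}.$$
This set has the required properties. ∎

## 5. Simple groups in defining characteristic

Let $\mathbf G$ be a simple algebraic group of adjoint type over $\mathbb F$. We call an irreducible projective representation of $\mathbf G$ *basic* if it has dimension greater than $1$ and is not a tensor product of two smaller ones. By [22] and [21, (1.6)], these are the Frobenius twists of the non-trivial restricted representations. For $B_\ell$, $C_\ell$ and $F_4$ with $p=2$, and for $G_2$ with $p=3$, the highest weight must in addition be supported on simple roots of one length.

The image in $\mathrm{PGL}(W)$ of an irreducible representation is again of adjoint type, since differences of weights lie in the root lattice.

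We use the following consequences of the isogeny theorem [23]. An isogeny between simple groups acts on root subgroups by maps $t\mapsto t^{q_\alpha}$, where each $q_\alpha$ is a power of $p$. Any two of the $q_\alpha$ differ by a factor of at most $p$, and they are all equal if $p\ge5$. An isogeny between adjoint groups is a power of the Frobenius map followed by an isomorphism or a special isogeny. Of any two isogenies from $\mathbf G$ onto adjoint groups, one factors through the other.

The *support* of a tensor $\tau\in U\otimes U'$ will mean the least subspace $U''\le U'$ with $\tau\in U\otimes U''$.

**Lemma 5.1.** *Suppose that $\mathbf G$ is simply laced, and is embedded in $\mathrm{PGL}(W_1)$ and $\mathrm{PGL}(W_2)$ by irreducible representations. There is a $\mathbf G$-invariant tensor $\tau\in\mathrm{End}(W_1)\otimes\mathfrak{pgl}(W_2)$ whose support lies in $\mathrm{Lie}(\mathbf G)$ and contains all of its root spaces.*

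*Proof.* Let $\tilde{\mathfrak g}$ be the Lie algebra of the simply connected cover. The integral Killing form, divided by twice the Coxeter number, gives a perfect invariant pairing between $\tilde{\mathfrak g}$ and $\mathrm{Lie}(\mathbf G)$. Let $\tau$ be the image of the canonical element of $\tilde{\mathfrak g}\otimes\mathrm{Lie}(\mathbf G)$. Its support is the annihilator of the kernel of $\tilde{\mathfrak g}\to\mathrm{End}(W_1)$. This kernel lies in the Lie algebra of a maximal torus, and the result follows. ∎

The map $y\mapsto y\otimes1-1\otimes y$ embeds $\mathfrak{pgl}(W_2)$ equivariantly in $\mathrm{End}(W_2^{\otimes2})$. We may therefore regard $\tau$ as an endomorphism of $W_1\otimes W_2\otimes W_2$.

The next proof begins, like that of Larsen's alternative [10, §1], by showing that a Lie algebra is invariant. Second Frobenius kernels are needed in small characteristic.

**Proposition 5.2.** *If $G\le\mathrm{PGL}(W)$ is the image of a basic representation, then $\mathrm{cl}_{12}(G)$ normalises $G$.*

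*Proof.* Let $\mathcal G$ be the identity component of $\mathrm{cl}_{12}(G)$. It is irreducible, so it is a direct product of simple groups of adjoint type. As $W$ is tensor indecomposable for $G$, the group $\mathcal G$ is simple. We must show that $\mathcal G=G$.

We claim that $\mathfrak g:=\mathrm{Lie}(G)$ contains all root spaces of $\mathcal G$, for every maximal torus.

Suppose first that $G$ and $\mathcal G$ are both simply laced. Then $\mathcal G$ fixes the tensor of Lemma 5.1, taken with $W_1=W_2=W$. The support of this tensor is thus a $\mathcal G$-submodule of $\mathrm{Lie}(\mathcal G)$, contained in $\mathfrak g$, on which $\mathcal G$ acts non-trivially. It contains one root space, and therefore all of them.

Otherwise, $-1$ lies in the Weyl group of $G$ or of $\mathcal G$, and so $G$ fixes the line spanned by a non-degenerate tensor in $W\otimes W$. The group $\mathcal G$ fixes this line too. Hence $W^*\cong W$ as projective representations of $\mathcal G$. It follows that $\mathcal G$ stabilises every $G$-submodule of a direct sum of copies of $\mathcal E^{\otimes3}$.

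Put $n:=1$ if $p\ge5$, and $n:=2$ otherwise. Embed $\mathrm{PGL}(W)$ in the affine space $\mathcal E$ by $\mathrm{Ad}$. The distributions on $G$ of order at most $p^{n-1}$ then form a $G$-submodule of $\bigoplus_{i\le3}\mathcal E^{\otimes i}$. As $\mathcal E$ has a trivial submodule, this space of distributions is $\mathcal G$-invariant. It generates the distribution algebra of the $n$-th Frobenius kernel $G_n$ (see [14, II.1.12 and II.3.3]). Thus $G_n$ is a normal subgroup scheme of $\mathcal G$.

Consider the exponents $q_\alpha$ of the isogeny $\mathcal G\to\mathcal G/G_n$. A root subgroup of $G$ lies in a maximal unipotent subgroup of $\mathcal G$, and its $n$-th Frobenius kernel is killed by this isogeny. So some $q_\alpha$ is at least $p^n$. By our choice of $n$, every $q_\alpha$ is then at least $p$. Therefore every root space of $\mathcal G$ lies in $\mathrm{Lie}(G_n)=\mathfrak g$, proving the claim.

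Now let $\chi$ be a non-trivial cocharacter of $G$. By the claim, the unipotent radicals of the parabolic subgroups defined by $\chi$ in $G$ and in $\mathcal G$ have the same dimension, so they are equal. The same holds for $-\chi$. These two unipotent radicals generate $\mathcal G$, and hence $G=\mathcal G$. ∎

**Proposition 5.3.** *Let $\beta_i:\mathbf G\to G_i\le\mathrm{PGL}(W_i)$, for $i=1,2$, be basic representations with images $G_i$. After one of them is replaced by a suitable Frobenius twist, the group*
$$\Gamma:=\{\beta_1(x)\otimes\beta_2(x)\mid x\in\mathbf G\}$$
*satisfies $\mathrm{cl}_2(\Gamma)\cap(G_1\times G_2)=\Gamma$.*

*Proof.* After twisting and renumbering, $\Gamma$ is the graph of an isomorphism or special isogeny $\psi:G_1\to G_2$. The group $G_2$ is abstractly simple. So if the conclusion fails, then $\mathrm{cl}_2(\Gamma)$ contains $1\times G_2$.

If $\mathbf G$ is simply laced, then $\psi$ is an isomorphism, and $1\times G_2$ fixes the tensor of Lemma 5.1. It therefore acts trivially on the support, which is false.

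Otherwise $W_1\otimes W_2$ is self-dual. As in the previous proof, $\mathrm{cl}_2(\Gamma)$ stabilises $\mathrm{Lie}(\Gamma)$, which is the graph of $d\psi$. Hence $G_2$ acts trivially on the image of $d\psi$. This is false, since that image contains a root space. ∎

Let $T$ be a finite simple group that is algebraic in the sense of §4. Write $T=(\mathbf G^\sigma)'$ for a Steinberg endomorphism $\sigma$, so that $\mathbf G^\sigma$ is the group of inner-diagonal automorphisms of $T$. The *basic* representations of $T$ are the restrictions of the basic representations of $\mathbf G$.

By Steinberg's restriction and tensor product theorems [22], these are irreducible. Moreover, every non-trivial irreducible projective representation of $T$ over $\mathbb F$ has a canonical factorisation as a tensor product of basic ones, and twisting by automorphisms of $T$ respects these factorisations.

If $T$ is defined over a field of order $p^e$, then $|\mathrm{Aut}(T):\mathbf G^\sigma|\le6e$ by [9, §2.5]. The first $e$ Frobenius twists of a basic representation are inequivalent. Consequently,
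$$\text{the stabiliser in }\mathrm{Aut}(T)\text{ of a basic representation contains }\mathbf G^\sigma\text{ with index at most }6.\tag{5.1}$$

If $T$ is not algebraic, we call all of its non-trivial irreducible projective representations over $\mathbb F$ *basic*.

## 6. Normalisers of semisimple groups

In this section, $H$ is a dense subgroup of $K\le\mathrm{GL}(V)$.

**Proposition 6.1.** *Let $\rho_i:K\to\mathrm{PGL}(W_i)$, for $i=1,2$, have bounded degree, and put $\rho:=(\rho_1,\rho_2)$. Suppose that $\rho(H)$ has a non-abelian simple normal subgroup $T$ for which both $W_i$ are basic. Then $\rho(K)$ normalises $T$.*

*Proof.* If $T$ is not algebraic, apply Lemma 3.4 and Proposition 4.2 to $W_1\otimes W_2$.

Otherwise, extend the two representations of $T$ to basic representations $\beta_i:\mathbf G\to G_i$. By (5.1), the elements of $H$ that induce inner-diagonal automorphisms of $T$ form a subgroup $H_0$ of index at most $6$. Replace $(H,K)$ by $(H_0,K_0)$ as in §3; this is permissible because $K=HK_0$.

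The centraliser of $\beta_i(T)$ in $\mathrm{PGL}(W_i)$ is trivial. So each element of $\rho(H)$ now has the form $(\beta_1(x),\beta_2(x))$ with $x\in\mathbf G^\sigma$. By Lemma 3.4 and Proposition 5.2, $\rho_i(K)$ normalises $G_i$. Thus $K_1:=\rho^{-1}(G_1\times G_2)$ is normal in $K$.

Let $g\in K_1$. Frobenius twists do not increase degrees, so we can combine Lemma 3.4 with Proposition 5.3. For the pair $(\beta_1,\beta_2)$, this gives $\rho(g)=(\beta_1(x),\beta_2(x))$ for some $x\in\mathbf G$. Now use the pair $(\beta_1,\beta_1\sigma)$ and the representation $(\rho_1,\rho_1)$ of $K$. This gives $\beta_1(x)=\beta_1(\sigma x)$, so $x\in\mathbf G^\sigma$.

Hence $T\le\rho(K_1)\le\mathbf G^\sigma$, under the obvious identification. It follows that $T=\rho(K_1)'$, which is normal in $\rho(K)$. ∎

Let $S\le\mathrm{GL}(W)$ be a completely reducible finite semisimple group. On each non-trivial homogeneous component $U$ of $W$, write the irreducible constituent as a tensor product over the components of $S$, and factorise further into basic representations. We obtain a family $\{W_\omega\}_{\omega\in\Omega}$ of basic representations of simple quotients of $S$, which we call the *pieces* of $S$.

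Each piece determines a subalgebra $\mathcal M_\omega\cong\mathrm{End}(W_\omega)$ of $\mathrm{End}(U)\le\mathrm{End}(W)$. By Schur's lemma and the canonical nature of the factorisation, the normaliser of $S$ permutes these subalgebras.

**Proposition 6.2.** *Let $\rho:K\to\mathrm{PGL}(W)$ have bounded degree. Let $S\le\mathrm{GL}(W)$ be a completely reducible finite semisimple group whose image in $\mathrm{PGL}(W)$ is a normal subgroup of $\rho(H)$. Then $\rho(K)$ normalises $S$.*

*Proof.* Since $S$ is perfect, $\rho(H)$ normalises $S$. Define
$$\phi_\omega:=\sum_{a,b}e_{ab}\otimes e_{ba}\in\mathcal M_\omega\otimes\mathcal M_\omega,$$
where the $e_{ab}$ are matrix units. This tensor does not depend on the choice of matrix units, and its support is $\mathcal M_\omega$.

The $\phi_\omega$ are linearly independent. Indeed, those belonging to a fixed homogeneous component $U$ are non-scalar operators on distinct tensor factors of $U\otimes U$. They are permuted by $H$, so Lemmas 3.1(2) and 3.4 show that $K$ permutes the algebras $\mathcal M_\omega$. Hence $K$ also permutes the homogeneous components. By Lemma 3.3(4) and (5), each $(K_\omega,W_\omega)$ has bounded degree.

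Let $\bar S$ be the image of $S$ in $\prod_\omega\mathrm{Aut}(\mathcal M_\omega)$. Its projection $\bar S_{\omega\omega'}$ to two coordinates is either a direct product of two simple groups or a diagonal simple group. These projections determine $\bar S$.

The subgroup $L:=K_\omega\cap K_{\omega'}$ is visible. By Proposition 6.1, applied to $H\cap L\le L$, it normalises $\bar S_{\omega\omega'}$. (In the direct product case, apply the proposition to each coordinate separately.) Since $K=HL$, every $g\in K$ maps $\bar S_{\omega\omega'}$ to $\bar S_{g\omega,g\omega'}$. Therefore $K$ normalises $\bar S$.

It follows that $S$ and its conjugate by $\rho(g)$ agree modulo the group of operators that are scalar on each homogeneous component. Taking derived subgroups shows that they are equal. ∎

## 7. Composition factors of linear groups

An *atom* of a finite group $K$ is a perfect subnormal subgroup $R$ with a unique maximal normal subgroup. These subgroups were introduced by Wielandt [24]. We write $T_R$ for the simple quotient of $R$, and $\pi_R:N_K(R)\to\mathrm{Aut}(T_R)$ for the conjugation map.

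If $B\trianglelefteq K$ and $C/B$ is a non-abelian simple subnormal subgroup of $K/B$, then a minimal subnormal subgroup $R$ with $RB=C$ is an atom. An atom of $K$ is also an atom of each subgroup containing it.

**Lemma 7.1.** *Let $R$ be an atom of a finite group $L$.*

1. *Let $\varphi:L\to G$ be an epimorphism with $\varphi(R)\ne1$. Then $\varphi(R)$ is an atom with simple quotient $T_R$, and no other atom of $L$ has the same image. Hence $N_L(R)=\varphi^{-1}(N_G(\varphi(R)))$, and $\pi_R=\pi_{\varphi(R)}\circ\varphi$ on this group.*
2. *Either $R$ is a component of $L$, or it permutes the components non-trivially, or it acts non-trivially on $O_s(L)$ for some prime $s$.*

*Proof.* (1) Only uniqueness needs proof. Suppose that $R'$ is an atom with $\varphi(R')=\varphi(R)$, and take a chain $R=X_0\trianglelefteq\dots\trianglelefteq X_n=L$. If $R'\le X_{i+1}$, then a sufficiently long commutator $[X_i,R',\dots,R']$ lies in $X_i\cap R'$. So this normal subgroup of $R'$ maps onto $\varphi(R')$, and therefore equals $R'$. By induction $R'\le R$, and equality follows by symmetry.

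(2) Suppose that $R$ normalises each component and centralises the Fitting subgroup. Outer automorphism groups of simple groups are soluble, so $R$ induces inner automorphisms on the layer $E(L)$. Hence $R\le F^*(L)$. Being perfect and subnormal, $R$ is a product of components, and being an atom, it is a single component. ∎

Now let $K\le\mathrm{GL}(V)$, and fix an atom $R$ of $K$. We say that $R$ is *exposed* if there is a visible subgroup $N\le N_K(R)$ such that $\pi_R(N)$ does not contain $T_R$.

In the next three lemmas, $L$ is a visible subgroup containing $R$. We call a subgroup of a quotient of $L$ visible if its preimage is visible. By Lemma 7.1(1), it suffices to expose a non-trivial image of $R$. In particular, $R$ is exposed if some homomorphism on $L$ is non-trivial on $R$ and has visible kernel.

We shall use the following reduction. Suppose that $L$ acts on a finite set and that $R$ acts non-trivially. Choose an $L$-orbit on which $R$ is non-trivial, and a maximal chain of invariant partitions of it. Consider the coarsest partition in the chain on which $R$ acts non-trivially. Some block $\Delta$ of the preceding partition has the following properties: $R\le L_\Delta$, the group $L_\Delta$ is primitive on the set of parts within $\Delta$, and $R$ acts non-trivially on this set. Visibility of all point stabilisers, or of all subset stabilisers, passes to this primitive action.

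**Lemma 7.2.** *Suppose that $L$ acts on a finite set $\Omega$, that $R$ acts non-trivially, and that the stabiliser of every subset is visible. Then $R$ is exposed.*

*Proof.* We may assume that the induced group $G$ is primitive. If $G\ge\mathrm{Alt}(\Omega)$, then $R$ maps onto $\mathrm{Alt}(\Omega)$, and a point stabiliser exposes it.

Cameron, Neumann and Saxl [5] proved that all but finitely many other primitive groups have a subset with trivial stabiliser. For the exceptions, we can intersect the stabilisers of all singletons. In either case, the kernel of the action is visible. ∎

**Lemma 7.3.** *Let $G$ be a quotient of $L$, with components $S_1,\dots,S_m$, and put $B:=S_1\cdots S_m$. Suppose that $G$ acts on a set with visible point stabilisers, and that some point $\alpha$ satisfies $B_\alpha=D_1\cdots D_m$ with $Z(S_i)\le D_i<S_i$. If the image of $R$ is a component, or permutes the components non-trivially, then $R$ is exposed.*

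*Proof.* For $x=x_1\cdots x_m$ with $x_i\in S_i$, define the *type* of the point $x\alpha$ to be $\{i\mid x_i\notin D_i\}$. This is well defined, and $G_\alpha$ permutes types as it permutes components. Every subset $I$ is the type of some point $x\alpha$, and the visible subgroup $G_\alpha\cap G_{x\alpha}$ stabilises $I$. So Lemma 7.2 applies if $R$ permutes the components non-trivially.

If $R$ maps onto $S_1$, choose $x\in S_1\setminus D_1$. Then $G_\alpha\cap G_{x\alpha}$ normalises $S_1$, $D_1$ and the coset $xD_1$. If it induced every inner automorphism of $S_1/Z(S_1)$, then $D_1$ would equal $Z(S_1)$ and $x$ would be central. This is a contradiction. ∎

**Lemma 7.4.** *Suppose that $L$ acts on a finite set, that $R$ acts non-trivially, and that every point stabiliser is visible. Then $R$ is exposed.*

*Proof.* Again we may assume that the induced group $G$ is primitive.

Suppose first that its socle $B$ is non-abelian. By the O'Nan–Scott theorem, a point stabiliser $B_\alpha$ has one of two forms. It is a product of proper subgroups of the simple factors, or a product of full diagonal subgroups on disjoint sets of at least two factors.

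In the latter case, choose one factor from each of these sets. Let $x,y\in B$ be supported on the chosen factors and project to a generating pair in each. Then the triple $(\alpha,x\alpha,y\alpha)$ has trivial stabiliser in $B$. In both cases, Lemmas 7.1(2) and 7.3 apply, using the action on triples if necessary.

Suppose now that $G$ is affine. Then $R$ has non-trivial image in an irreducible linear quotient $G_0$ over a prime field $\mathbb F_r$, and the stabilisers of vectors in $G_0$ are visible. Write the module as $\bigoplus U_i$, where $G_0$ permutes the summands and the stabiliser of each $U_i$ is primitive on it. Every set of indices is the support of a vector, so its stabiliser is visible. If $R$ permutes the summands non-trivially, we are done by Lemma 7.2.

Otherwise, pass to the stabiliser of a summand $U$ on which $R$ acts non-trivially. Let $G_1\le\mathrm{GL}(U)$ be the primitive linear group that it induces. Every normal subgroup of $G_1$ is homogeneous on $U$. We apply Lemma 7.1(2) to $G_1$.

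Suppose that the image of $R$ is a component, or permutes the components non-trivially. Let $\mathbb F_q$ be the centre of the algebra spanned by $B:=E(G_1)$. The group $G_1$ permutes the one-dimensional $\mathbb F_q$-subspaces of $U$, with visible stabilisers. An irreducible $B$-submodule is a tensor product over $\mathbb F_q$ of absolutely irreducible modules for the components. The line spanned by a pure tensor satisfies the hypothesis of Lemma 7.3, so $R$ is exposed.

Finally, suppose that $R$ acts non-trivially on $O:=O_s(G_1)$. Every characteristic abelian subgroup of $O$ is cyclic. By P. Hall's theorem [8, Theorem 5.4.9], $O$ is a central product $O_0\circ D$. Here $O_0$ is extraspecial of order $s^{1+2a}$ (or trivial, with $a=0$), and $D$ is cyclic, dihedral, semidihedral or quaternion.

Let $U_0$ be an irreducible $O$-submodule of $U$; it is faithful. A cyclic subgroup of index at most $2$ in $D$ acts faithfully on some irreducible constituent of its product with $O_0$, and spans a field of order $q$ there. Then $|U_0|\ge q^{s^a}$ and $|O|\le q^{2a+2}$. As $O$ is generated by $2a+2$ elements,
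$$|\mathrm{Aut}(O)|\le q^{(2a+2)^2}\le|U_0|^9.$$
So the normaliser $N$ of $O$ in $\mathrm{GL}(U_0)$ has order at most $|U_0|^{10}$.

Halasi, Liebeck and Maróti [11] proved that a primitive group $Y$ of degree $n$ has a base of size at most $2\log|Y|/\log n+24$. Applied to $U_0\rtimes N$, this gives at most $46$ non-zero vectors of $U_0$ with trivial pointwise stabiliser in $N$. An element of $G_1$ fixing these vectors stabilises $U_0$, and hence acts trivially on it. It therefore centralises $O$. Thus the kernel of the action on $O$ is visible, and $R$ is exposed. ∎

We can now locate an arbitrary atom.

**Proposition 7.5.** *For each atom $R$ of $K\le\mathrm{GL}(V)$, at least one of the following holds:*

- *(a) $R$ is exposed;*
- *(b) there is a local representation $(L,W)$ of bounded degree, with $R\le L\le N_K(R)$, that factors through $\pi_R$ and is basic for $T_R$.*

*In particular, $N_K(R)$ is visible.*

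*Proof.* As $R$ is perfect, it acts non-trivially on some $K$-composition factor of $V\otimes\mathbb F$. Write this factor as a direct sum of subspaces permuted by $K$, each primitive for its stabiliser. These stabilisers are visible by Lemma 3.3. If $R$ permutes the summands non-trivially, then Lemma 7.4 gives (a).

Otherwise we obtain a local representation $(L,U)$ of degree $1$, with $R\le L$, such that $L$ induces a primitive group $G\le\mathrm{GL}(U)$ in which $R$ has non-trivial image. We consider the three cases of Lemma 7.1(2). Note that $E(G)$ is homogeneous on $U$.

If $R$ permutes the components of $G$ non-trivially, then Lemmas 3.3(5) and 7.2 give (a).

If $R$ maps onto a component, choose a piece $W_\omega$ of $E(G)$ belonging to that component. By Lemma 3.3(5), $(L_\omega,W_\omega)$ has bounded degree. The group $L_\omega$ contains $R$, and normalises it by Lemma 7.1(1). Since $T_R$ has trivial centraliser in $\mathrm{PGL}(W_\omega)$, we obtain (b).

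Finally, suppose that $R$ acts non-trivially on $O:=O_s(G)$. Here $s\ne p$, and all abelian normal subgroups of $G$ are scalar. By Hall's theorem, $O'$ is scalar of order $s$. Choose integers $b,b'$ with $1+b^2+b'^2\equiv0\pmod s$. The operators
$$x\otimes x^b\otimes x^{b'}\qquad(x\in O)$$
on $U^{\otimes3}$ commute, are diagonalisable, and are permuted by $G$. So $L$ permutes their common eigenspaces, with visible stabilisers.

If $R$ fixed every eigenspace, then it would commute with all these operators, and $[O,R]$ would be scalar. As $R$ is perfect, the three subgroups lemma would give $[O,R]=1$, a contradiction. So Lemma 7.4 gives (a). ∎

## 8. Inducing linear groups on $P/\Phi(P)$

We need a theorem of Praeger and Saxl [20]: if $G_1\le G_2$ are finite primitive permutation groups with the same orbits on $6$-tuples, then they have the same socle.

**Proposition 8.1.** *Let $H$ be dense in $K\le\mathrm{GL}(V)$, and let $T$ be a finite non-abelian simple group.*

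1. *If $\pi:K\to\mathrm{Aut}(T)$ is a homomorphism with $\pi(K)\ge T$, then $\pi(H)\ge T$.*
2. *If two homomorphisms $\pi_1,\pi_2:K\to\mathrm{Aut}(T)$ agree on $H$, then $(\pi_1,\pi_2)(K)$ does not contain $T\times T$.*

*Proof.* Given $\pi$ as in (1), apply Proposition 7.5 to the atom that maps onto $T$. Enlarging the resulting subgroup by $\ker\pi$, we obtain one of the following:

- (a) a visible subgroup $N\ge\ker\pi$ with $\pi(N)\not\ge T$;
- (b) a local representation $\rho:L\to\mathrm{PGL}(W)$ of bounded degree, with $L\ge\pi^{-1}(T)$, that factors through $\pi$ and is basic for $T$.

(1) Suppose that (a) holds. Stabilisers of $6$-tuples from $K/N$ are visible. By Lemma 3.4, $H$ and $K$ have the same orbits on these tuples.

Let $\Delta$ be a non-trivial $T$-orbit on $K/N$. It is a block, so $H_\Delta$ and $K_\Delta$ have the same orbits on $\Delta^6$. On a maximal block system in $\Delta$, the group $\pi(K_\Delta)$ is faithful and primitive, with socle $T$. The group $\pi(H_\Delta)$ has the same orbits on $6$-tuples of blocks, and is therefore also primitive. By the theorem of Praeger and Saxl, it contains $T$.

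Suppose that (b) holds, and replace $(H,K)$ by $(H\cap L,L)$. Then $\rho(K)$ is almost simple with irreducible socle $T$. By Lemma 3.4, $\rho(H)$ is irreducible.

If $\rho(H)$ is imprimitive, then it permutes the projections onto the summands of a direct decomposition of $W$. By Lemma 3.1(2), so does $\rho(K)$. The stabiliser of a summand is then visible, and its image does not contain $T$. So the argument for (a) applies.

We may therefore assume that the preimage $G$ of $\rho(H)$ in $\mathrm{SL}(W)$ is primitive. Suppose that $O:=O_s(G)$ is non-scalar for some prime $s$. Coset representatives of $Z(O)$ in $O$ are linearly independent, since they afford distinct characters of $O$ under conjugation. Hence the tensors $x\otimes x^{-1}$, for $x\in O$, form a linearly independent $H$-invariant set. By Lemma 3.1(2), $\rho(K)$ normalises the image of $O$. This is impossible in an almost simple group.

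Thus the Fitting subgroup of $G$ is scalar, and $E(G)\ne1$. By Proposition 6.2, the image of $E(G)$ is a non-trivial normal subgroup of $\rho(K)$. It therefore contains $T$, and so does $\rho(H)$.

(2) Suppose that $(\pi_1,\pi_2)(K)\ge T\times T$. If (a) holds for $\pi_1$, then $\pi_2(N)\ge\pi_2(\ker\pi_1)\ge T$. Applying (1) to $H\cap N\le N$ gives
$$T\le\pi_2(H\cap N)=\pi_1(H\cap N)\le\pi_1(N),$$
a contradiction. The same argument applies to $\pi_2$.

So (b) holds for both maps, with subgroups $L_1$ and $L_2$. The image of the visible subgroup $L:=L_1\cap L_2$ contains $T\times T$. By (1), the image of $H\cap L$ has the diagonal copy of $T$ as a normal subgroup. Proposition 6.1 now shows that $T\times T$ normalises its diagonal, which is absurd. ∎

**Theorem 8.2.** *If $H$ is dense in $K\le\mathrm{GL}(V)$, then $H$ covers every non-abelian chief factor of $K$.*

*Proof.* Let $C/B=T_1\times\dots\times T_m$ be such a chief factor. Let $N_i$ be the normaliser of $T_i$ in $K$, and let $\pi_i:N_i\to\mathrm{Aut}(T_i)$ be the conjugation map. By Lemma 7.1(1), $N_i$ is the normaliser of an atom. It is therefore visible by Proposition 7.5.

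We first show that $\pi_i(H\cap C)=T_i$. Put $H_i:=H\cap N_i$. By Proposition 8.1(1), $\pi_i(H_i)\ge T_i$. As $H\cap C$ is normal in $H_i$, its image is $T_i$ or trivial.

Suppose that it is trivial. Then
$$\pi':H_iC\to\mathrm{Aut}(T_i),\qquad hx\mapsto\pi_i(h)\quad(h\in H_i,\ x\in C)$$
is a well-defined homomorphism that agrees with $\pi_i$ on $H_i$. The image of $(\pi_i,\pi')$ contains both $T_i\times1$ and the diagonal copy of $T_i$. Since $H_i$ is dense in $H_iC$, this contradicts Proposition 8.1(2).

Thus $(H\cap C)B/B$ is a subdirect product of the $T_i$. If it is proper, then its projection to some $T_i\times T_j$ is the graph of an isomorphism. Identify $T_i$ with $T_j$ by this isomorphism. The group $H\cap N_i\cap N_j$ normalises the graph, so $\pi_i$ and $\pi_j$ agree on it. However, this group is dense in $N_i\cap N_j$, and $(\pi_i,\pi_j)(C)=T_i\times T_j$. This again contradicts Proposition 8.1(2). ∎

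*Proof of Theorem 1.6.* By definition, $H$ is $k$-dense in $K:=\mathrm{cl}_k(H)$. For a sufficiently large absolute constant $k$, part (1) follows from Theorem 8.2. Part (2) follows from Proposition 6.2 applied to $V\otimes\mathbb F$, since complete reducibility is preserved by this extension of scalars. ∎

*Proof of Theorems 1.1 and 1.2.* Take $k$ as in Theorem 1.6, and put $c:=40k+426$. By Theorem 1.5 and its proof, $\mathrm{cl}_k(H)=A(P)$ for a group $P$ of class at most $c$ and order at most $p^{d^c}$. If $p>c$, we may take $P$ to have exponent $p$.

Theorem 1.6(1) gives the covering property. Intersect a chief series of $A(P)$ with $H$. The non-abelian factors are unchanged, and the remaining factors are abelian. Hence the two groups have the same non-abelian composition factors. This proves Theorem 1.1, and with it Corollary 1.3.

If $H=N_{\mathrm{GL}(d,p)}(S)$, then Theorem 1.6(2) gives $\mathrm{cl}_k(H)=H$. This proves Theorem 1.2. ∎

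We finish by showing that Theorem 1.1 cannot be strengthened to $A(P)=H$, even when $H$ contains all scalars.

**Remark 8.3.** Let $p\ge5$ and $m:=(p-1)/2$, and put
$$H:=\{\mathrm{diag}(a,b)\in\mathrm{GL}(2,p)\mid(a/b)^m=1\}.$$
Suppose that $H\le A(P)$ and that $P$ has nilpotency class less than $m$. By the Lazard correspondence, we may replace $P$ by a Lie ring $\mathfrak L$ with the same automorphism group. By the Schur–Zassenhaus theorem, $H$ lifts to $\mathrm{Aut}(\mathfrak L)$. We may then choose generators $x,y$ of $\mathfrak L$ that are eigenvectors for $H$.

Let $\mathfrak L_{ij}$ be the additive span of the brackets of degree $i$ in $x$ and degree $j$ in $y$. The characters $a^ib^j$ of $H$, for $1\le i+j<m$, are distinct. Hence $\mathfrak L=\bigoplus\mathfrak L_{ij}$. For any integers $u,v$ prime to $p$, multiplication by $u^iv^j$ on $\mathfrak L_{ij}$ defines an automorphism of $\mathfrak L$. So $A(P)$ contains every diagonal matrix. Therefore every $p$-group with $A(P)=H$ has nilpotency class at least $(p-1)/2$.
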